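\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wave}{\operatorname{wave}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\pre}{\operatorname{pred}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PBR}{{\cal B}}

\begin{document}
\title{Good Nash Equilibria in Graphical Games:\\ Paths Are Easy, Trees Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Good Nash Equilibria on Paths and Trees}
\institute{}
\maketitle

\begin{abstract}
We study the problem of finding an exact Nash equilibrium whose social
welfare is within $\epsilon$ of that of the best equilibrium, in a graphical
game with $n$ players, two actions each, and payoffs bounded by $P_{\max}$.
Elkind, Goldberg and Goldberg stated a running time of
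$O(n^4(P_{\max}/\epsilon)^3)$ for paths. We achieve
$\tilde O(n^{3.5}(P_{\max}/\epsilon)^{1/2})$ and show that the exponent $1/2$
is optimal under the Strong Exponential Time Hypothesis. They also stated an
extension to bounded-degree trees with small best response policies. We show
that this extension fails unless P${}={}$NP. Finally, we prove that on trees
of maximum degree~3 it is UEOPL-hard to find any exact Nash equilibrium. To
our knowledge, this is the first hardness result for that problem, which goes
back to the work of Kearns, Littman and Singh in 2001.
\end{abstract}

\section{Introduction}

In a graphical game~\cite{kls} the players are the vertices of a graph, and a
player's payoff is determined by its own action and those of its neighbors.
The basic case is a bounded-degree tree with two actions per player. Here
dynamic programming finds approximate equilibria efficiently, and it also
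builds a description of the exact equilibria, called the \emph{best response
policy}. This description has polynomial size on paths, but it can be
exponentially large on trees~\cite{egg06}.

A game may have many equilibria, and one would like to select a good one.
Elkind, Goldberg and Goldberg~\cite{egg07} showed that the equilibrium with
the highest social welfare can involve algebraic numbers of high degree, even
on a path. They therefore asked for an \emph{exact} equilibrium whose welfare
is within $\epsilon$ of the optimum. Their main result has two parts.
Theorem~3 of~\cite{egg07} gives running time $O(n^4P_{\max}^3/\epsilon^3)$ on
paths, where $P_{\max}$ bounds the absolute values of the payoffs. Theorem~4
gives time $\poly(n,P_{\max},1/\epsilon)$ on bounded-degree trees whose best
response policies have polynomial size.

This raises two questions. What is the right dependence on
$P_{\max}/\epsilon$ for paths? And can the hypothesis on the best response
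policies be dropped for trees? We answer both.

\subsection{Our Results}

In Section~\ref{sec:paths} we give an algorithm for paths that uses
\[
O\bigl(n^{3.5}\sqrt{P_{\max}/\epsilon}\,\log(nP_{\max}/\epsilon)\bigr)
\]
arithmetic operations (Theorem~\ref{thm:path}). This lowers the exponent of
$P_{\max}/\epsilon$ from $3$ to $1/2$, and lowers that of $n$ as well. Under
the Strong Exponential Time Hypothesis (SETH), the exponent $1/2$ cannot be
improved (Theorem~\ref{thm:lower}). The algorithm needs a new rounding method,
because the rounding step in the arXiv version of~\cite{egg07} does not
preserve equilibria (Section~\ref{sec:warm}).

In Section~\ref{sec:np} we show that for trees this gap cannot be repaired.
It is NP-hard to come within $n/7$ of the optimal welfare, even if the degree
is at most~3, $P_{\max}\le4$, and every best response policy consists of at
most five rectangles (Theorem~\ref{thm:np}). So Theorem~4 of~\cite{egg07} is
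false unless P${}={}$NP.

In Section~\ref{sec:any} we drop the welfare requirement altogether. We prove
that finding \emph{any} exact equilibrium on a tree of maximum degree~3 is
hard for the class UEOPL (Theorem~\ref{thm:ueopl}). A polynomial-time
algorithm would thus also solve parity games, simple stochastic games and the
P-matrix linear complementarity problem~\cite{fgms}, and would contradict
cryptographic assumptions (see~\cite{hy,hmr}). The degree bound is best
possible, since degree~2 is tractable~\cite{egg06}. We do not prove
PPAD-hardness, which remains open.

\subsection{Related Work}

A polynomial-time algorithm for exact equilibria of two-action tree games was
claimed in~\cite{lks} and shown to be incorrect in~\cite{egg06}. The latter
paper proves an exponential lower bound for a class of two-pass algorithms on
trees, and PPAD-hardness for graphs of bounded pathwidth that contain cycles.
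The problem for trees is listed as open in~\cite{fkn}. The strongest hardness
result we know for acyclic graphs is due to Deligkas, Fearnley and
Savani~\cite{dfs20}. They prove PPAD-hardness for polymatrix games on trees
with twenty actions per player, and on paths with four hundred, and they leave
two-action trees open. The algorithms of~\cite{kls,blp,oi,dfs17} return
approximate equilibria, so our lower bounds do not apply to them.

The work closest to Section~\ref{sec:any} is that of Hollender, Maystre and
Risse~\cite{hmr}, who prove UEOPL-hardness of finding a crossing of two curves
in a square. Their two curves take turns handling the odd and even levels of
the instance, and our reduction uses the same alternation. Their curves are
given by circuits, whereas ours must be generated by a tree of two-action
players.

We use several other known ideas: arithmetic gates built from
players~\cite{dgp}, rounding with one common random threshold~\cite{btv},
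reversible computation~\cite{bennett}, and the encoding of Subset Sum by
partial sums along a path, as in sparse polynomial
optimization~\cite{cp,dk}.

\section{Preliminaries and Notation}

Each player $V$ has actions $0$ and $1$, and its strategy $v\in[0,1]$ is the
probability of action~$1$. Its expected payoffs $P^0(V)$ and $P^1(V)$ from the
two actions are multilinear polynomials in the strategies of its neighbors.
Any two such polynomials with integer coefficients arise from integer payoffs.
The game is \emph{polymatrix} if all of these polynomials are affine. We call
$P^1(V)-P^0(V)$ the \emph{gain} of $V$. A profile is a Nash equilibrium if
every player with positive gain plays~$1$ and every player with negative gain
plays~$0$. In an equilibrium, $V$ receives $\max\{P^0(V),P^1(V)\}$.

Payoffs are integers, written in binary, of absolute value at most $P_{\max}$.
We write $EP(x)$ for the sum of the expected payoffs under the profile $x$,
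and $M(G)$ for the maximum of $EP$ over the equilibria of $G$.

Suppose that the tree is rooted and that $W$ is the parent of $V$. The
\emph{best response policy} $\PBR(W,V)$ is the set of pairs $(w,v)$ such that,
when $W$ is fixed at $w$, the subtree of $V$ has an equilibrium in which $V$
plays $v$. It is a finite union of axis-parallel rectangles, possibly
degenerate~\cite{kls}.

\section{Approximating The Socially Optimal Equilibrium On Paths}
\label{sec:paths}

\subsection{Warm-up: strategies cannot be rounded separately}\label{sec:warm}

The proofs of Theorems~3 and~4 in~\cite{egg07} round each strategy down to a
grid. They show that each pair of neighbors remains in the corresponding best
response policy, and conclude that the rounded profile is an equilibrium. This
does not follow, because the gain of a player depends on its parent and its
children jointly.

The three-player game $UVW$ of~\cite[Theorem~1]{egg07} is an example. There
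$V$ has gain $w(u+2)-(u+1)$, and the best equilibrium is
$(\sqrt5-2,\,1/2,\,1-1/\sqrt5)$. With grid spacing $1/100$, this is rounded to
$(0.23,\,0.5,\,0.55)$. The gain of $V$ is now $-0.0035$, so $V$ will not mix.

\subsection{The algorithm}

\begin{theorem}\label{thm:path}
Let $G$ be a game on a path with $n\ge2$ vertices, and let
$0<\epsilon\le P_{\max}$. A rational Nash equilibrium $x$ with
$EP(x)\ge M(G)-\epsilon$ can be found using
$O(n^{3.5}\sqrt{P_{\max}/\epsilon}\,\log(nP_{\max}/\epsilon))$ arithmetic
operations on numbers with
$\poly(n,\log P_{\max},\log(P_{\max}/\epsilon))$ bits.
\end{theorem}

We construct grids that are compatible with all indifference conditions. We
then round in a correlated way, so that the first-order error cancels in
expectation. This is the source of the square root.

Number the players $1,\dots,n$ and put $x_0=x_{n+1}=0$. Write $P_i^b(u,w)$ for
the payoff of player $i$ from action $b$ when $x_{i-1}=u$ and $x_{i+1}=w$.
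Write its gain as
\[
D_i(u,w)=Auw+Bu+Cw+E .
\]
Call $i$ \emph{regular} if $AE\ne BC$. In this case $D_i(u,w)=0$ if and only
if $w=f_i(u)$, where $f_i(u)=-(Bu+E)/(Au+C)$ is a M\"obius bijection of the
projective line $\mathbb{R}\cup\{\infty\}$. If $i$ is not regular, then $D_i$
is the product of an affine function of $u$ and an affine function of $w$.
Players $1$ and $n$ are not regular.

Link $i-1$ to $i+1$ whenever $i$ is regular. This splits the players into
\emph{chains} $\{a,a+2,\dots\}$. Along a chain, define $\phi_a$ to be the
identity and $\phi_{i+1}=f_i\circ\phi_{i-1}$. The \emph{position} of player
$j$ in a profile $x$ is $\theta_j=\phi_j^{-1}(x_j)$. A regular player $i$ is
indifferent exactly when $\theta_{i-1}=\theta_{i+1}$.

Let $N=\lceil\sqrt{20nP_{\max}/\epsilon}\,\rceil$. For
$\omega\in\{0,\infty\}$, let $c_{j,\omega}$ be the point of $[0,1]$ nearest to
$\phi_j(\omega)$, or $0$ if $\phi_j(\omega)=\infty$. Let $Y_j$ consist of
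those of the following numbers that lie in $[0,1]$:
\begin{itemize}
\item $0$ and $1$;
\item for each non-regular neighbor of $j$, the root of the factor of its gain
that involves $x_j$, if this factor is not constant;
\item $c_{j,\omega}\pm(k/N)^2$ for $\omega\in\{0,\infty\}$ and $k=0,\dots,N$.
\end{itemize}
For each chain, put
\[
\Theta=\{-1,1\}\cup\bigcup_{j\text{ in the chain}}\phi_j^{-1}(Y_j),
\qquad X_j=\phi_j(\Theta)\cap[0,1].
\]
Then $Y_j\subseteq X_j$ and $|X_j|=O(nN)$.

The set $\Theta$ cuts the projective line into open arcs. Since
$\pm1\in\Theta$, the closure of each arc misses some $\omega\in\{0,\infty\}$.
Fix such an $\omega$ for each arc, and parametrize the arc by a M\"obius
coordinate $\tau$ that sends its endpoints to $0$ and $1$ and sends $\omega$
to $\infty$. All players of the chain use the same coordinate.

\begin{lemma}\label{lem:arc}
Suppose that $\phi_j$ takes a value in $[0,1]$ on an open arc, and let
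$\xi(\tau)$ be $\phi_j$ in the coordinate of that arc. Then $\xi$ maps $(0,1)$
into an open interval between consecutive points of $Y_j$. Moreover,
$|\xi(1)-\xi(0)|\le2/N$, and for $\tau\in[0,1]$,
\[
|(1-\tau)\xi(0)+\tau\xi(1)-\xi(\tau)|\le 1/N^2 .
\]
\end{lemma}
\begin{proof}
The image of the arc is connected and avoids $Y_j$, which contains $0$ and
$1$. This gives the first assertion. The second follows because consecutive
points of $Y_j$ are at most $2/N$ apart.

If $\phi_j(\omega)=\infty$, then $\xi$ is affine and the third assertion is
trivial. Otherwise, put $y(\tau)=|\xi(\tau)-\phi_j(\omega)|$. On $[0,1]$ the
difference $\xi-\phi_j(\omega)$ has constant sign, and $1/y$ is affine. Writing
$y_0=y(0)$ and $y_1=y(1)$, we get $y_0y_1/y=(1-\tau)y_1+\tau y_0$. Hence
\[
0\le(1-\tau)y_0+\tau y_1-y=y_0+y_1-\Bigl(y+\frac{y_0y_1}{y}\Bigr)
\le(\sqrt{y_1}-\sqrt{y_0})^2 .
\]
The first inequality compares the arithmetic and harmonic means. The numbers
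$|\xi(0)-c_{j,\omega}|$ and $|\xi(1)-c_{j,\omega}|$ lie in a common interval
$[(k/N)^2,((k+1)/N)^2]$, so their square roots differ by at most $1/N$. We
obtain $y_0$ and $y_1$ from them by adding the same nonnegative constant, which
cannot increase this difference.\qed
\end{proof}

\begin{lemma}\label{lem:round}
For every Nash equilibrium $x$ there is a Nash equilibrium
$\hat x\in\prod_jX_j$ with $EP(\hat x)\ge EP(x)-20nP_{\max}/N^2$.
\end{lemma}
\begin{proof}
Draw a single $U$ uniformly from $(0,1)$. Players whose position lies in
$\Theta$ do not move. This includes all players with pure strategies. Every
other player $j$ has a coordinate $\tau_j\in(0,1)$ in its arc. Set
$\hat\tau_j=1$ if $\tau_j>U$, and $\hat\tau_j=0$ otherwise. This defines a
random profile $\hat x\in\prod_jX_j$.

To see that $\hat x$ is an equilibrium, move all players continuously along
$(1-\lambda)\tau_j+\lambda\hat\tau_j$, for $0\le\lambda\le1$. For $\lambda<1$
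this is a strictly increasing map of each open arc into itself. So equal
positions stay equal and distinct positions stay distinct. It follows that the
gain of each regular player keeps its sign ($+$, $-$ or $0$) for $\lambda<1$.
The same holds for the other players, since by Lemma~\ref{lem:arc} no moving
strategy meets a root of a factor. At $\lambda=1$, each gain has its original
sign or is zero. Thus every action that was a best response at $x$ is one at
$\hat x$. As pure strategies have not moved, $\hat x$ is an equilibrium.

Let $b_i$ be a best response of player $i$ at $x$. Its payoff is
$P_i^{b_i}$ at both profiles. Put $\delta_j=\hat x_j-x_j$. By
Lemma~\ref{lem:arc}, $|\delta_j|\le2/N$ and $|\mathbb{E}\delta_j|\le1/N^2$. The
change in $P_i^{b_i}$ equals
\[
\alpha\,\delta_{i-1}+\alpha'\delta_{i+1}+\alpha''\delta_{i-1}\delta_{i+1},
\]
where the coefficients do not depend on $U$ and satisfy
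$|\alpha|,|\alpha'|\le2P_{\max}$ and $|\alpha''|\le4P_{\max}$. Its expectation
is at least $-20P_{\max}/N^2$. Summing over $i$ shows that some value of $U$
gives the stated bound.\qed
\end{proof}

\begin{lemma}\label{lem:dp}
If $|X_j|\le K$ for all $j$, then the best Nash equilibrium in $\prod_jX_j$
can be found with $O(n^2K\log K)$ arithmetic operations.
\end{lemma}
\begin{proof}
A profile is an equilibrium if and only if each player $i$ can be marked in
one of two ways. It is marked \emph{indifferent} if $D_i=0$, and then it earns
$P_i^0$. It is marked \emph{pure} if $x_i=b\in\{0,1\}$ and $(2b-1)D_i\ge0$, and
then it earns $P_i^b$. We add dummy players $0$ and $n+1$, marked pure with
action $0$, and put $X_0=X_{n+1}=\{0\}$. An empty maximum is $-\infty$.

For $w\in X_{i+1}$, let $W_i^b(w)$ be the largest total payoff of players
$1,\dots,i$, all validly marked, given that $i$ is marked pure with action $b$
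and $x_{i+1}=w$. Thus $W_0^0=0$. We process the pairs $(i,b)$ in increasing
order of $i$. For each pair we define tables $T_k$ on $X_k$. Let $T_i(b)=0$,
let $T_i=-\infty$ elsewhere, and let $T_{i+1}=W_i^b$. For $i<k\le n$, let
\begin{equation}\label{eq:T}
T_{k+1}(w)=\max\{T_{k-1}(u)+P_k^0(u,w)\mid u\in X_{k-1},\ D_k(u,w)=0\}.
\end{equation}
The condition and the payoff of an indifferent player $k$ do not involve
$x_k$. By induction on $j>i$, the sum $T_{j-1}(u)+T_j(w)$ is therefore the
largest total payoff of players $1,\dots,j-1$, given that $x_{j-1}=u$,
$x_j=w$, and the last of them to be marked pure is $i$, with action~$b$.

Let $H_j^{b'}(u)$ be the maximum of $T_{j-1}(u)+T_j(b')$ over the pairs
$(i,b)$ with $i<j$. Then
\begin{equation}\label{eq:W}
W_j^{b'}(w)=\max\{H_j^{b'}(u)+P_j^{b'}(u,w)\mid u\in X_{j-1},\
(2b'-1)D_j(u,w)\ge0\}.
\end{equation}
The optimal welfare is $\max_uH_{n+1}^0(u)$, and back pointers give the
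profile.

There are $O(n^2)$ tables of the form~\eqref{eq:T} or~\eqref{eq:W}. For fixed
$w$, both the gain and the payoff are affine in $u$. So the admissible $u$ form
an empty set, a single point, a prefix or a suffix of the sorted grid. The
maximum over a prefix is a linear optimization over the upper convex hull of
the finite entries of the given table in that prefix. We sort these queries by
prefix length, maintain the hull on a stack, and answer each query by binary
search. Suffixes are symmetric. Each table thus costs $O(K\log K)$
operations.\qed
\end{proof}

Theorem~\ref{thm:path} follows from Lemmas~\ref{lem:round} and~\ref{lem:dp}
with $K=O(nN)$. Building and sorting the grids fits within the same bound. Each
grid point comes from composing $O(n)$ M\"obius maps, and each table entry is a
sum of at most $n$ payoffs at grid points. This gives the bound on the number
of bits.

\subsection{A matching lower bound}

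Abboud, Bringmann, Hermelin and Shabtay~\cite{abhs} proved that, assuming
SETH, for every $\gamma>0$ there is a $\delta>0$ such that Subset Sum with $m$
items and target $T$ cannot be solved in time $O(T^{1-\gamma}2^{\delta m})$.

\begin{theorem}\label{thm:lower}
Consider the problem of finding a Nash equilibrium $x$ of a game on a path
with $EP(x)\ge M(G)-\epsilon$. Assuming SETH, it cannot be solved in time
$\poly(n)(P_{\max}/\epsilon)^{1/2-\gamma}$ for any $\gamma>0$. Unless
P${}={}$NP, it cannot be solved in time
$\poly(n,\log P_{\max},\log(1/\epsilon))$.
\end{theorem}
\begin{proof}
Given positive integers $a_1,\dots,a_m\le T$, consider the path
\[
Z_0K_0Z'_0\;C_1\;Z_1K_1Z'_1\;\dots\;C_m\;Z_mK_mZ'_m .
\]
Write $\hat z_j=3z'_j-1$. The payoff of $Z_j$ is always $0$. The other payoffs
are
\begin{align*}
P^b(Z'_j)&=b(1-2k_j),\\
P^b(K_j)&=-2T^2z_j\hat z_j+b(\hat z_j-z_j),\\
P^b(C_j)&=2T^2\hat z_{j-1}z_j+b\bigl(2a_jT(z_j-\hat z_{j-1})-a_j^2\bigr),
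\end{align*}
and $K_m$ receives an additional $2T^2z_m-T^2$.

If $k_j>1/2$, then $z'_j=0$, so $K_j$ has negative gain, which is a
contradiction. If $k_j<1/2$, then $z'_j=1$, so $K_j$ has positive gain, which
is again a contradiction. Hence $k_j=1/2$ and $\hat z_j=z_j$ in every
equilibrium. Conversely, every $z\in[0,1]^{m+1}$ extends to an equilibrium. Its
welfare is
\[
-(Tz_0)^2-(T-Tz_m)^2-\sum_{j=1}^m\min_{b\in\{0,1\}}(Tz_j-Tz_{j-1}-ba_j)^2 .
\]
Any action $b_j$ that $C_j$ plays with positive probability attains the $j$th
minimum.

If some subset sums to $T$, then its partial sums, divided by $T$, give welfare
$0$. On the other hand, the $m+2$ quantities being squared add up to the
integer $T-\sum_jb_ja_j$. Unless this integer is zero, the welfare is at most
$-1/(m+2)$. So with $\epsilon=1/(2m+4)$, the actions $b_j$ solve the Subset Sum
instance whenever it is solvable. Since $n=4m+3$ and
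$P_{\max}/\epsilon=O(mT^2)$, both assertions follow.\qed
\end{proof}

\section{Social Welfare On Trees With Small Best Response Policies}
\label{sec:np}

A best response policy can be small because many different equilibria give
overlapping intervals. In this section we hide a Subset Sum instance in that
overlap.

\begin{theorem}\label{thm:np}
It is NP-hard to find a Nash equilibrium $x$ with $EP(x)\ge M(G)-n/7$ in a
polymatrix game on a rooted tree of maximum degree~3 with $P_{\max}\le4$. This
holds even if every best response policy is given in the input and is a union
of at most five rectangles.
\end{theorem}
\begin{proof}
All players have $P^0=0$, so we only specify their gains. Let
$\clip(g)=\min\{1,\max\{0,g\}\}$.

A \emph{gate} for an affine function $g$ of one or two input players consists
of a helper $H$, which is the parent of the inputs, and an output $O$, which is
the parent of $H$. The gain of $H$ is $2(o-g)$ and that of $O$ is $1-2h$. The
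inputs ignore $H$. If $o>\clip(g)$, then $h=1$ and hence $o=0$, which is
impossible. Similarly, $o<\clip(g)$ is impossible. Thus $o=\clip(g)$, and for
any values of the inputs a suitable $h$ exists.

We use three kinds of sources. A leaf with gain $-1$ plays $0$. A \emph{free}
player has gain $0$. A \emph{coin} is a player $C$ with a child $C'$, with gains
$2c'-1$ and $2c-1$ respectively. Its possible values are $0$, $1/2$ and $1$.

Given a Subset Sum instance $a_1,\dots,a_m,T$, take the least $k$ with
$2^k>2(T+\sum_ja_j)$. Put $\alpha_j=a_j/2^k$ and $\tau=T/2^k$. Each of these
constants is produced from $0$ by $k$ gates of the form $u/2$ or $(u+1)/2$.
Take a free player $s_0$ and coins $c_1,\dots,c_m$, and use gates to compute
\[
y_j=\clip(\alpha_j+c_j-1),\qquad s_j=\clip(s_{j-1}+y_j),\qquad
r=(1+s_m-\tau)/2 .
\]
The possible values of $y_j$ are $0$ and $\alpha_j$. So the instance is
solvable if and only if some equilibrium has $s_0=0$ and $r=1/2$. Let $n_0$ be
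the number of players so far; clearly $n_0>3$.

Attach three paths of $9n_0$ players each, one to $s_0$ and two to $r$. The
existing players ignore them. The first players on these paths have gains
$-s_0$, $2r-1$ and $1-2r$. Each later player has gain $2p-1$, where $p$ is the
strategy of the player before it. If the first gain on a path is negative, then
the whole path plays $0$ and earns $0$. Otherwise the whole path may play $1$,
and then each player after the first earns $1$.

In equilibrium, path players earn between $0$ and $1$, and the others earn
between $0$ and $4$. Hence $M(G)\ge27n_0-3$ if the instance is solvable, and
$M(G)\le22n_0$ if it is not. The gap exceeds $4n_0=n/7$. The bounds on the
degree and the payoffs are immediate.

Root the tree at $r$. A source or a gate output ignores its parent. Its policy
is therefore $[0,1]\times S$, where $S$ is its set of possible values. For
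each $s_j$ we have $S=[0,1]$, because $s_0$ is free and all $y_j$ can be zero.
For $r$ the set $S$ is an interval, and in all other cases it has at most three
points. For a helper, the set $\Gamma$ of possible values of $g$ is an interval
or has at most three points. Its policy is the part of the unit square that
lies in
\[
(\Gamma\times[0,1])\ \cup\ ([\min\Gamma,\infty)\times\{1\})\ \cup\
((-\infty,\max\Gamma]\times\{0\}).
\]
Each remaining player has a gain that depends only on its parent, which gives
at most three rectangles. All these policies can be written down in polynomial
time.\qed
\end{proof}

\section{Finding Any Nash Equilibrium On A Tree}\label{sec:any}

\begin{theorem}\label{thm:ueopl}
It is UEOPL-hard to find a Nash equilibrium of a two-action graphical game on
a tree of maximum degree~3.
\end{theorem}

\begin{remark}
The difficulty does not come from the length of the output: these games have
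rational equilibria of polynomial length. Indeed, by induction from the leaves,
the $V$-endpoints of the rectangles of $\PBR(W,V)$ are $0$, $1$ or
$V$-endpoints in the policy of a child. The $W$-endpoints are $0$, $1$ or roots
of the gain of $V$ with its children fixed at endpoints. So bit lengths add up
over subtrees. Going down the tree, the children of $V$ must be chosen in a box
so that a multilinear function has a prescribed sign. This can be done with all
but one of them at endpoints, and the last at an endpoint or at the root of a
linear equation. So bit lengths add up along paths from the root.
\end{remark}

The proof has three steps. We first show that a subtree can evaluate a formula
on the binary digits of its parent's strategy. We then put the UEOPL-complete
problem into a form that uses only formulas. Finally, we encode that problem by
five equations in five real variables.

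\subsection{Modules}

It is convenient to give each player a \emph{range} $[a,b]$ with rational
$a<b$, and to call $a+(b-a)v$ its \emph{value}. We specify a player by its
range and its gain, a rational multilinear function of the values of its
neighbors. Setting $P^0=0$ and clearing denominators gives integer payoffs. In
an equilibrium, a positive gain puts a player at the top of its range and a
negative gain puts it at the bottom. A player in the interior of its range has
gain zero.

A \emph{module} is a rooted tree of players, each with at most two children.
The gain of the root may also depend on a real \emph{input} $w$, which will be
the value of its parent. An \emph{output} on $w$ is the value of the root in
any equilibrium for that input. An affine change of the input costs nothing.

\begin{lemma}\label{lem:comb}
Let $M_1,M_2$ be modules, let $F$ be multilinear, and let $I$ be a bounded
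interval. Let $J$ be an interval whose interior contains all values of $F$ on
the ranges of the two roots. There is a module with two more players, whose
root has range $J$, with the following property. In every equilibrium with
input $w\in I$, both $M_1$ and $M_2$ receive the input $w$, and the output is
$F(u_1,u_2)$, where $u_1,u_2$ are their outputs.
\end{lemma}
\begin{proof}
The new root $O$ has range $J$ and gain $w-h$. Its child $H$ has a range that
contains $I$ in its interior. The children of $H$ are the roots of $M_1$ and
$M_2$, and its gain is $o-F(u_1,u_2)$. If $h<w$, then $O$ is at the top of its
range. So $H$ has positive gain and $h>w$, a contradiction. The case $h>w$ is
symmetric. Thus $h=w$ is interior, and $o=F(u_1,u_2)$.\qed
\end{proof}

The next lemma is the key gadget. It applies the map $w\mapsto|w|$ to the input
of a module while using only one copy of that module.

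\begin{lemma}\label{lem:fold}
Let $M$ be a module whose root has its range inside the open interval
$(r_-,r_+)$. Let $L\ge1$ and $\gamma>0$. There is a module with four more
players, whose root has range $[r_--\gamma,r_++\gamma]$, such that every output
$y$ on an input with $|w|\le L$ satisfies the following.
\begin{itemize}
\item If $|w|>1/4$, then $y$ is an output of $M$ on $|w|$.
\item If $|w|\le1/4$, then $y\ge u$ for some output $u$ of $M$ on $1/4$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K=4(L+1)$, and let $u$ be the value of the root of $M$. We add the
following players, with $Y$ as the root.
\[
\begin{array}{c|c|c|c|c}
\ \text{player}\ &\ \text{value}\ &\text{range}&\text{gain}&\text{children}\\
\hline
Y&y&\ [r_--\gamma,\,r_++\gamma]\ &\ d\ell-w\ &D,\ \Lambda\\
D&d&[-K,\,1]&e-y&E\\
E&e&[r_-,\,r_+]&d+1&\text{none}\\
\Lambda&\ell&[1/4,\,L+1]&u-y&\ \text{root of }M
\end{array}
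\]
If $y>r_+$, then $d=-K$ and $\ell=1/4$, so $Y$ has negative gain, a
contradiction. If $y<r_-$, then $d=1$ and $\ell=L+1$, so $Y$ has positive gain,
again a contradiction. Thus $y$ is interior and $w=d\ell$.

We cannot have $d=-K$, since then $|w|\ge L+1$. If $-K<d<-1$, then $y=e=r_-<u$.
This gives $\ell=L+1$ and $|w|>L$, which is also impossible. If $|d|<1$, then
$y=e=r_+>u$, so $\ell=1/4$ and $|w|<1/4$. If $|d|=1$, then $\ell=|w|$.

So for $|w|>1/4$ the value $\ell=|w|$ is interior, and $y=u$. For $|w|\le1/4$
we have $\ell=1/4$, so the gain $u-y$ is at most zero.\qed
\end{proof}

Define the set-valued square wave
\[
\wave(w)=\begin{cases}
\{1\}&\text{if }\dist(w,2\Z)<1/2,\\
[0,1]&\text{if }\dist(w,2\Z)=1/2,\\
\{0\}&\text{if }\dist(w,2\Z)>1/2.
\end{cases}
\]

\begin{lemma}\label{lem:wave}
For $k\ge1$ and $\gamma>0$, there is a module with $O(k)$ players such that
every output on $w\in[0,2^k]$ is within $2k\gamma$ of an element of $\wave(w)$.
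\end{lemma}
\begin{proof}
We construct modules $M_k$ whose root has range $[-2k\gamma,1+2k\gamma]$. On
$[0,2^k]$, their outputs are at least $1$ when $\dist(w,2\Z)<1/2$, and are $0$
when $\dist(w,2\Z)>1/2$.

For $M_1$, take two single players with range $[0,1]$ and gains $w-1/2$ and
$w-3/2$. Apply Lemma~\ref{lem:comb} with $F=1-u_1(1-u_2)$. For $M_{k+1}$, apply
Lemma~\ref{lem:fold} to $M_k$ with $L=2^k$, $r_-=-(2k+1)\gamma$ and
$r_+=1+(2k+1)\gamma$, and feed it the input $w-2^k$. The numbers $w$ and
$|w-2^k|$ have the same distance to $2\Z$, which settles the case
$|w-2^k|>1/4$. In the other case, the output is at least an output of $M_k$ on
$1/4$, and hence at least $1$.\qed
\end{proof}

A \emph{wave expression} is a formula whose leaves have the form
$\wave(\alpha w+\alpha')$ and whose inner nodes are multilinear operations in
at most two arguments. All coefficients are rational. A \emph{value} of the
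expression is obtained by choosing an element at each leaf, independently of
the other leaves.

\begin{corollary}\label{cor:expr}
Given a wave expression and a bounded interval $I$, one can construct in
polynomial time a module such that every output on $w\in I$ is within $1/8$ of
a value of the expression at $w$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:wave} for the leaves, shifting the argument by an even
integer, and use Lemma~\ref{lem:comb} for the inner nodes. The expression is a
polynomial in its leaves. When these lie in $[-1,2]$, its Lipschitz constant is
at most exponential in the length of the expression. So a $\gamma$ with
polynomially many bits suffices. The bit lengths of the ranges add up over
subformulas, and so they are polynomial too.\qed
\end{proof}

\subsection{The problem we reduce from}

The class UEOPL was introduced in~\cite{fgms}. We use its complete problem in
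the following form. The \emph{nodes} are the integers $0,\dots,2^m-1$, and a
fixed number of leading bits of a node give its \emph{level}. Circuits decide
whether a node is \emph{active}. For an active node $\nu$, they compute a node
$\suc\nu$ on the next level and, if $\nu\ne0$, a node $\pre\nu$ on the previous
level. Node $0$ is the only active node on level $0$, and the last level has no
active node. A \emph{solution} is either
\begin{enumerate}
\item[(a)] an active node whose successor or predecessor is inactive, or
\item[(b)] two distinct active nodes on the same level.
\end{enumerate}
This is the grid version stated in~\cite[Section~2.3]{hmr}, with two cosmetic
changes. Undefined pointers are directed to a spare inactive node. Active nodes
that violate our conditions on the first and last levels, which are already
solutions in that version, are made inactive.

\begin{lemma}\label{lem:formula}
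The problem remains UEOPL-hard if activity, and each bit of $\suc$ and $\pre$,
is given by a Boolean formula.
\end{lemma}
\begin{proof}
We subdivide each step, computing and then erasing one gate value at a time.
Merge the circuits into one. For a node $a$, let $\sigma(a)\in\{0,1\}^g$ list
the bits of $a$ and the values of all gates in topological order, padded so
that $g$ is a power of two. This string displays $\suc a$, $\pre a$ and whether
$a$ is active. Let $\sigma_i(a)$ be its first $i$ bits followed by zeros. Given
$a$, $i$ and a string, a polynomial-size formula tests whether the string is
$\sigma_i(a)$, by checking each gate against its inputs. Given $a$, $i$ and
$\sigma_i(a)$, another such formula computes bit $i+1$.

The new nodes are the tuples $(p,i,\alpha,\alpha')$, where $p$ is an old level,
$0\le i<2g$, and $\alpha,\alpha'\in\{0,1\}^g$. Such a node has level $2gp+i$.
The active nodes are, for $0\le i<g$,
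\begin{align*}
&(p,\ i,\ \sigma(a),\ \sigma_i(\suc a))&&\text{with $a$ active on level $p$},\\
&(p,\ g+i,\ \sigma_{g-i}(\pre b),\ \sigma(b))&&\text{with $b$ active on level
$p+1$}.
\end{align*}
The new successor raises the level by one. It writes the next bit of $\alpha'$
for a node of the first kind, and erases the last written bit of $\alpha$ for a
node of the second kind. The exception is the step from
$(p,2g-1,\sigma_1(\pre b),\sigma(b))$, which leads to $(p+1,0,\sigma(b),0)$.
The new predecessor performs the reverse operations. All of this is computed by
polynomial-size formulas. We make the first node equal to $0$ by adding
$\sigma(0)$ to $\alpha$ bitwise modulo~2.

Two active new nodes on one level give two active old nodes on one level. An
active new node can point to an inactive one only between levels $2gp+g-1$ and
$2gp+g$. In the forward direction, this gives an active $a$ for which
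$b=\suc a$ is inactive or $\pre b\ne a$. If $b$ is inactive, then $a$ is a
solution. Otherwise $\pre b$ is inactive, so that $b$ is a solution, or it is a
second active node on the level of $a$. The backward direction is
symmetric.\qed
\end{proof}

\subsection{The reduction}

Take an instance as in Lemma~\ref{lem:formula}. The \emph{color} of a node is
its level modulo~2. We place node $\nu$ at the point $40\nu$ of the real line,
and put $X=40\cdot2^m$. With the convention $\pre0=-1$, define for each active
$\nu$
\[
n_+(\nu)=40(\suc\nu-\nu)\ge40,\qquad n_-(\nu)=40(\pre\nu-\nu)\le-40 .
\]
For each color $c$ we define two step functions. Near an active node $\nu$ of
color $c$, let
\[
\beta_c(40\nu+r)=\begin{cases}n_-(\nu),&-10<r<0,\\ n_+(\nu),&0<r<5,\end{cases}
\qquad
\beta'_c(40\nu+r)=\begin{cases}n_-(\nu),&-5<r<0,\\ n_+(\nu),&0<r<10.\end{cases}
\]
Both functions are zero elsewhere, except that at a jump they may take any
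value between the two one-sided limits. The \emph{zone} of $\nu$ is
$[40\nu-10,40\nu+5]$ for $\beta_c$, and $[40\nu-5,40\nu+10]$ for $\beta'_c$.

\begin{lemma}\label{lem:steps}
One can construct in polynomial time a module such that every output on
$s\in[-30,X+10]$ is within $1/4$ of a value of $s-2+\beta_c(s)$. The same holds
for $t+2+\beta'_c(t)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:expr}, it suffices to give a wave expression that is
within $1/8$ of $s$, and one whose values are values of $\beta_c(s)$. The
construction for $\beta'_c$ is the same.

For the first, let $d_i(w)=\dist(w,2^{i+1}\Z)$. For every
$\omega\in\wave(2^{-i}w)$ we have
\[
d_i(w)=2^{i-1}+(1-2\omega)\bigl(2^{i-1}-d_{i-1}(w)\bigr).
\]
(When $\omega$ is not determined, the last factor is zero.) Start this
recursion with $0$ in place of $d_{-3}(w)\in[0,1/8]$. As $|1-2\omega|\le1$, the
error never exceeds $1/8$. Once $2^i\ge X+40$, we have $d_i(s+30)-30=s$.

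For the second, let $\nu=\lfloor s/40+1/2\rfloor\in\{-1,\dots,2^m\}$. Unless
$s\in20+40\Z$, bit $i$ of $\nu\bmod2^{m+1}$ is the unique element of
$\wave(2^{-i}(s/40+1/2)+1/2)$. Bit $m$ shows whether $\nu$ is a node. Let
$J_\pm$ be $n_\pm(\nu)$ if $\nu$ is an active node of color $c$, and $0$
otherwise. Each $J_\pm$ is a linear combination of polynomially many Boolean
formulas in these bits. Writing AND as $uv$ and NOT as $1-u$, we get a wave
expression that equals $J_\pm$ for $s\notin20+40\Z$.

For $0<b-a<20$, the expression
\[
\chi_{a,b}(s)=\wave\Bigl(\frac{s-a-10}{20}\Bigr)\cdot
\wave\Bigl(\frac{s-b+10}{20}\Bigr)
\]
is $1$ on $(a,b)+40\Z$, is $0$ outside $[a,b]+40\Z$, and always lies in
$[0,1]$. We take $\chi_{-10,0}\,J_-+\chi_{0,5}\,J_+$. On $20+40\Z$ both factors
$\chi$ vanish, so the values of $J_\pm$ there do not matter.\qed
\end{proof}

We can now describe the game. There are four players $S_0,T_0,S_1,T_1$. The
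range is $[-1,X+10]$ for $S_0$ and $T_0$, and $[-30,X+10]$ for $S_1$ and $T_1$.
The child of $S_c$ is the root of the module for $s_c-2+\beta_c(s_c)$, and the
child of $T_c$ is the root of the module for $t_c+2+\beta'_c(t_c)$. Each of the
four players has gain $x-u$, where $x$ is its input and $u$ is the value of its
child.

Three applications of Lemma~\ref{lem:comb}, with $I=[-20,X]$, combine these
four modules into one with output
\[
Q=(z_0-1)(z_1-1)-4,\qquad\text{where } z_c=s_c-t_c .
\]
Its parent is the root of the game, which has value $x$, range $[-20,X]$ and
gain $-Q$. The tree has maximum degree~3 and is built in polynomial time.

The idea is as follows. Outside the zones, $z_c$ is close to $4$. An active
node $\nu$ creates a second possibility, $s_c=t_c=40\nu$ and $z_c=0$, for all
$x$ between its predecessor and its successor. The equation $Q=0$ can hold only
where such a possibility ends, near a neighbor $\mu$ of $\nu$. But if $\mu$ is
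active and alone on its level, it forces $z_{1-c}=0$ there, and the equation
fails.

Fix a Nash equilibrium. At the bottom of the range of $S_c$ or $T_c$, the
output $u$ is less than $-20$, and at the top it is greater than $X$. (For
$c=0$ this uses $n_-(0)=-40$.) So these four players are interior, and
\begin{equation}\label{eq:main}
x=s_c-2+\beta+e=t_c+2+\beta'+e',\qquad |e|,|e'|\le1/4,
\end{equation}
where $\beta$ is a value of $\beta_c(s_c)$ and $\beta'$ is a value of
$\beta'_c(t_c)$. In particular,
\begin{equation}\label{eq:z}
|z_c-(4+\beta'-\beta)|\le1/2 .
\end{equation}
Also, if $s_c$ or $t_c$ lies in the zone of an active node $\nu$ of color $c$,
then \eqref{eq:main} gives
\begin{equation}\label{eq:reach}
40\pre\nu-13\le x\le40\suc\nu+13 .
\end{equation}

\begin{clm}\label{c:root}
We have $Q=0$.
\end{clm}
\begin{proof}
It suffices to show that $x$ is interior. Suppose that $x=X$. By
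\eqref{eq:reach}, none of the four values lies in a zone. So $z_0,z_1\ge7/2$
and $Q>0$. The root then has negative gain, a contradiction.

Suppose that $x=-20$. By \eqref{eq:reach}, the only zone that can occur is that
of node $0$, so $z_1\ge7/2$. If $-1\le s_0<0$, then $\beta=-40$ and $x<-20$. If
$s_0>0$, then $\beta\ge0$ and $x>-20$. Hence $s_0=0$, and likewise $t_0=0$.
Thus $z_0=0$ and $Q<0$. The root then has positive gain, a contradiction.\qed
\end{proof}

\begin{clm}\label{c:tip}
If $-4\le z_c\le3$, then $z_c\ge0$. If $0<z_c\le3$, then $s_c$ lies in the zone
of an active node $\nu$ of color $c$, and $|x-40\mu|\le9/4$ for
$\mu=\suc\nu$ or $\mu=\pre\nu$.
\end{clm}
\begin{proof}
Suppose that $-4\le z_c\le3$. By \eqref{eq:z} we have $\beta>\beta'$, so
$\beta>0$ or $\beta'<0$.

Suppose that $\beta>0$. Then $s_c=40\nu+s$ with $s\in[0,5]$, for an active
$\nu$ of color $c$. Also $t_c=40\nu+t$ with $t=s-z_c\in[-3,9]$. If $t>0$, then
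$\beta'=n_+(\nu)\ge\beta$, a contradiction. If $t<0$, then $\beta'\le-40$, and
\eqref{eq:z} gives $z_c<-4$, also a contradiction. So $t=0$ and
$z_c=s\in[0,3]$. If $s>0$, then $\beta=n_+(\nu)$ and $x-40\suc\nu=s-2+e$, which
has absolute value at most $9/4$.

The case $\beta'<0$ is the mirror image. Here $t\in[-5,0]$ and $s\in[-9,3]$.
The same two arguments give $s=0$ and $z_c=-t\in[0,3]$. If $t<0$, then
$x-40\pre\nu=t+2+e'$.\qed
\end{proof}

\begin{clm}\label{c:gap}
Let $\mu$ be an active node of color $c$ with $|x-40\mu|\le9/4$. Then either
$s_c=t_c=40\mu$, or one of $s_c,t_c$ lies in the zone of another active node on
the level of $\mu$.
\end{clm}
\begin{proof}
We treat $s_c$; the argument for $t_c$ is its mirror image. If $s_c$ were in no
zone, then \eqref{eq:main} would give $s_c-40\mu\in[-1/2,9/2]$, which is inside
the zone of $\mu$. So $s_c$ is in the zone of an active node $\nu$ of color
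$c$. By \eqref{eq:reach}, $\pre\nu\le\mu\le\suc\nu$. The levels of $\mu$ and
$\nu$ thus differ by at most one. As they have the same parity, they are equal.

It remains to consider $\nu=\mu$. Write $s_c=40\mu+s$. If $s=-10$, then
$x-40\mu<-11$, and if $-10<s<0$, then $x-40\mu<-41$. If $0<s<5$, then
$x-40\mu>37$, and if $s=5$, then $x-40\mu\ge11/4$. So $s=0$.\qed
\end{proof}

By Claim~\ref{c:root}, $(z_0-1)(z_1-1)=4$. Hence $|z_c-1|\le2$ for some color
$c$, and Claim~\ref{c:tip} gives $0\le z_c\le3$. Neither $z_0$ nor $z_1$ is
zero, since the other would then be $-3$, contrary to Claim~\ref{c:tip}. So
$z_c>0$, and Claim~\ref{c:tip} provides nodes $\nu$ and $\mu$. Note that
$\mu\ne-1$, because $x\ge-20$.

If $\mu$ is inactive, then $\nu$ is a solution of type~(a). If $\mu$ is active,
it has color $1-c$. As $z_{1-c}\ne0$, Claim~\ref{c:gap} then gives a solution
of type~(b). In both cases the nodes of the solution are among the integers
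nearest to $x/40$, $s_0/40$, $t_0/40$, $s_1/40$ and $t_1/40$, so a solution can
be read off in polynomial time. This completes the proof of
Theorem~\ref{thm:ueopl}.

\section{Conclusions}

On paths, an exact equilibrium with nearly optimal welfare can be found in time
that grows like $\sqrt{P_{\max}/\epsilon}$, up to logarithmic factors, and this
exponent is optimal under SETH. On trees of degree~3, the problem is NP-hard
even when the best response policies have constant size, and finding any exact
equilibrium is UEOPL-hard.

The precise complexity of the last problem is still unknown. Our reduction
treats two active nodes on one level as a solution, so it does not give
hardness for CLS or PPAD. It also multiplies the strategies of two neighbors,
both in Lemma~\ref{lem:fold} and at the root. It therefore leaves open the
question of~\cite{dfs20} about two-action \emph{polymatrix} games on trees,
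although Theorem~\ref{thm:np} does cover welfare maximization in those games.

\end{document}
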